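\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{{\mathbb{G}_a}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcm}{\operatorname{lcm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title[Separating invariants of the additive group]
{Separating invariants of the additive group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Dufresne, Elmer and Sezer constructed a small separating set for every
representation of $\Ga$ in characteristic zero. We give a short proof of their
theorem which rests on the binomial theorem and on the positivity of a sum of
squares. A variant of the argument roughly halves their degree bound.
\end{abstract}

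\maketitle

\section{Introduction}

When a group $G$ acts on a vector space $V$ over a field $\kk$, one can show that
two vectors lie in different orbits by exhibiting an invariant polynomial which
takes different values on them. Generators of the ring of invariants $\kk[V]^G$
would suffice for every test of this kind, but they are often out of reach. The
following notion asks only for what the tests require.

\begin{Def}[{Derksen and Kemper \cite[Definition 2.3.8]{DerksenKemper}}]
A subset $S\subseteq\kk[V]^G$ is a \emph{separating set} if any two points of $V$
at which all elements of $S$ agree are points at which all invariants agree.
\end{Def}

Throughout, $\kk$ is any field of characteristic zero and $G=\Ga$ is its additive
group. Elmer and Kohls \cite{ElmerKohls} found separating sets for the
indecomposable representations of $\Ga$, and Dufresne, Elmer and Sezer \cite{DES}
treated all representations. The proof in \cite{DES} uses Roberts' isomorphism
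with the covariants of $SL_2$, the Slice Theorem, and a calculation with
semitransvectants. It also quotes \cite[Lemma 5.4]{ElmerKohls}, which depends on a
hypergeometric identity proved with Zeilberger's algorithm. The geometry behind
these sets was studied further by Dufresne and Kohls \cite{DufresneKohls} and by
Dufresne and Kraft \cite{DufresneKraft}.

Our proof needs none of these tools, provided the representations are written in
the right way. Let $V_d$ be the space of linear functionals on the polynomials in
$\kk[t]$ of degree at most $d$, with $\alpha\in\Ga$ acting by translation:
\[(\alpha\cdot\lambda)(\varphi(t))=\lambda(\varphi(t+\alpha)).\]
In the coordinates $x_i=\lambda(t^i)/i!$ this is the usual action by a single
Jordan block, $x_i\mapsto\sum_q \alpha^qx_{i-q}/q!$. Every finite dimensional
rational representation of $\Ga$ therefore has the form
\[V=V_{n_1}\oplus\dots\oplus V_{n_k}.\]
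We write its points as $v=(\lambda_1,\dots,\lambda_k)$ and use the moments
$a_{i,j}(v)=\lambda_j(t^i)$, for $0\le i\le n_j$, as coordinates. When $n_j$ is
even, we put $m_j=n_j/2$ and write $c_j=a_{m_j,j}$ for the middle moment.

We will prove the following.

\begin{theorem}[{\cite[Theorem 1]{DES}}]\label{thm-intro}
For every representation $V$ of $\Ga$ of finite dimension $n$, the ring
$\kk[V]^\Ga$ contains a separating set $S$ such that:
\begin{enumerate}
\item each element of $S$ has degree at most $2n-1$;
\item $S$ has $O(n^2)$ elements;
\item each element of $S$ depends on at most two indecomposable summands of $V$.
\end{enumerate}
\end{theorem}

The whole proof is in Section~\ref{sec-sep}, and it quotes no other result. In
Section~\ref{sec-original} we check that it also applies to the particular set
listed in \cite[Theorem~4]{DES}. In Section~\ref{sec-degree} we lower the degree
bound to $\max(n+1,4)$ and show that it cannot be lowered below $n-2$.

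We keep the division into two cases and the local slices of \cite{ElmerKohls,DES},
and the first case is the standard slice argument, as in
\cite[Proposition 2.1]{DufresneKohls}. The simplification lies in the two
propositions which settle the second case. The statement of
Proposition~\ref{prop-curve} is known from \cite[Proposition 2]{DES} and
\cite[Section 6]{DufresneKraft}. The idea of proving it with a curve of equivalent
pairs of points comes from \cite[Section 4]{DufresneKohls}, where a curve is found
by solving linear systems. Ours is an orbit of the opposite unipotent subgroup of
$SL_2$, and is checked by one binomial expansion. Proposition~\ref{prop-square}
replaces both the semitransvectant calculation and the hypergeometric identity. It
combines the classical symbolic method \cite{KungRota} with the familiar fact that
the constant term of $\Phi(t)\Phi(t^{-1})$ is a sum of squares. The polynomials to
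which we apply it are Sylvester's graph monomials for graphs with doubled edges;
see \cite{AlexanderssonShapiro}.

\section{Separating sets}\label{sec-sep}

Call a pair $(i,j)$ \emph{low} if $0\le 2i<n_j$, and let $\PP\subseteq V$ be the
subspace on which $a_{i,j}=0$ for all low pairs. For $v\in\PP$, let $v^*\in\PP$ be
the point with $c_j(v^*)=(-1)^{m_j}c_j(v)$ whenever $n_j$ is even, and with all
other coordinates zero.

\begin{proposition}\label{prop-curve}
We have $h(v)=h(v^*)$ for all $h\in\kk[V]^\Ga$ and $v\in\PP$. In particular, the
value of an invariant at a point of $\PP$ depends only on the middle moments.
\end{proposition}

\begin{proof}
For $\eps\in\kk$, define $v^\eps=(\lambda_1^\eps,\dots,\lambda_k^\eps)$ by
\begin{equation}\label{eq-curve}
\lambda_j^\eps(t^i)=\lambda_j\bigl(t^i(1+\eps t)^{n_j-i}\bigr).
\end{equation}
This is a polynomial curve with $v^0=v$. For $\eps\neq0$, the binomial theorem
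gives the coordinates of the translate $(-1/\eps)\cdot v^\eps$ as
\begin{align*}
\lambda_j^\eps\bigl((t-1/\eps)^i\bigr)
&=\lambda_j\Bigl(\bigl(t-\tfrac{1+\eps t}{\eps}\bigr)^i(1+\eps t)^{n_j-i}\Bigr)\\
&=(-1)^i\sum_{q=0}^{n_j-i}\binom{n_j-i}{q}\eps^{q-i}a_{q,j}(v).
\end{align*}
As $v\in\PP$, a non-zero term has $n_j/2\le q\le n_j-i$, and so $i\le n_j/2\le q$.
Thus no negative power of $\eps$ occurs, and $\eps^0$ occurs only for
$i=q=n_j/2$. The translate therefore extends to a polynomial curve passing through
$v^*$ at $\eps=0$. The values of $h$ on the two curves are polynomials in $\eps$
which agree for all $\eps\ne0$, hence also for $\eps=0$.
\end{proof}

Let $\Psi\in\kk[t_1,\dots,t_\ell]$ have degree at most $n_{j_b}$ in each $t_b$,
where the indices $j_1,\dots,j_\ell$ need not be distinct. Replacing each monomial
$t_1^{q_1}\cdots t_\ell^{q_\ell}$ by $a_{q_1,j_1}\cdots a_{q_\ell,j_\ell}$ gives a
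form $\langle\Psi\rangle=\langle\Psi\rangle_{j_1,\dots,j_\ell}\in\kk[V]$ of degree
$\ell$. In other words, we apply $\lambda_{j_b}$ in the variable $t_b$. By the
definition of the action,
\begin{equation}\label{eq-shift}
\langle\Psi\rangle(\alpha\cdot v)
=\langle\Psi(t_1+\alpha,\dots,t_\ell+\alpha)\rangle(v).
\end{equation}

\begin{proposition}\label{prop-square}
Let $\Phi$ be a product of differences $t_b-t_{b'}$ with $b\ne b'$, and suppose
that its degree $d_b$ in $t_b$ satisfies $2d_b\le n_{j_b}$ for each $b$. Then
$\langle\Phi^2\rangle$ is an invariant. There is an integer $\gamma\neq0$ such
that
\[\langle\Phi^2\rangle=\gamma\,a_{d_1,j_1}\cdots a_{d_\ell,j_\ell}\]
at every point where $a_{q,j_b}=0$ for all $b$ and all $q<d_b$.
\end{proposition}

\begin{proof}
Invariance follows from \eqref{eq-shift}. Each factor of $\Phi$ involves two
variables, so $\Phi^2$ is homogeneous of degree $d_1+\dots+d_\ell$. Every monomial
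of $\Phi^2$ other than $M=t_1^{d_1}\cdots t_\ell^{d_\ell}$ thus has exponent less
than $d_b$ in some $t_b$, and contributes zero at the points in question. This
proves the formula, with $\gamma$ the constant term of $\Phi^2/M$. Since
$(t_b-t_{b'})/(t_bt_{b'})=-(t_b^{-1}-t_{b'}^{-1})$, we have
\[\Phi^2/M=\pm\,\Phi(t_1,\dots,t_\ell)\,\Phi(t_1^{-1},\dots,t_\ell^{-1}).\]
So $\pm\gamma$ is the sum of the squares of the coefficients of $\Phi$, which is a
positive integer.
\end{proof}

We use three families of invariants of this kind:
\begin{align*}
f_{i,j}&=\bigl\langle(t_1-t_2)^{2i}\bigr\rangle_{j,j},\\
z_j&=\bigl\langle(t_1-t_2)^m(t_1-t_3)^m(t_2-t_3)^m\bigr\rangle_{j,j,j},\\
w_{j,j'}&=\bigl\langle(t_1-t_2)^{m-m'}(t_1-t_3)^{m-m'}(t_2-t_3)^{m+m'}
(t_1-t_4)^{2m'}\bigr\rangle_{j,j,j,j'}.
\end{align*}
Here $f_{i,j}$ is defined for $0\le 2i\le n_j$, and $z_j$ for $n_j=2m$ with $m$
even. The invariant $w_{j,j'}$ is defined for $j\ne j'$, $n_j=2m$ and $n_{j'}=2m'$
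with $m\ge m'$ both odd. All the exponents are even. In $z_j$ and $w_{j,j'}$ the
degree in $t_1,t_2,t_3$ is $2m$, and the degree in $t_4$ is $2m'$. Writing $\doteq$
for equality up to a non-zero constant factor, we get from
Proposition~\ref{prop-square} that
\begin{gather}
f_{i,j}\doteq a_{i,j}^2\quad\text{where }a_{0,j}=\dots=a_{i-1,j}=0,\label{eq-f}\\
f_{m_j,j}\doteq c_j^2,\qquad z_j\doteq c_j^3,\qquad
w_{j,j'}\doteq c_j^3c_{j'}\quad\text{on }\PP.\label{eq-P}
\end{gather}

For a low pair $(i,j)$ we may also form
$s_{i,j}=\langle t_1(t_1-t_2)^{2i}\rangle_{j,j}$. By \eqref{eq-shift},
\begin{equation}\label{eq-slice}
s_{i,j}(\alpha\cdot v)=s_{i,j}(v)+\alpha f_{i,j}(v).
\end{equation}
One may think of $s_{i,j}/f_{i,j}$ as a mean, and take central moments about it.
For $1\le j'\le k$ and $0\le r\le n_{j'}$, put
\[e_{i,j}^{r,j'}(v)=\lambda_{j'}\bigl((f_{i,j}(v)\,t-s_{i,j}(v))^r\bigr).\]
This is a form of degree $2r+1$. It is invariant, because by \eqref{eq-slice} the
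expression $f_{i,j}(v)t-s_{i,j}(v)$ is unchanged when $(v,t)$ is replaced by
$(\alpha\cdot v,t+\alpha)$.

\begin{theorem}\label{thm-main}
The set $S$ of all the invariants $f_{i,j}$, $e_{i,j}^{r,j'}$, $z_j$ and
$w_{j,j'}$ is a separating set for $\kk[V]^\Ga$.
\end{theorem}

\begin{proof}
Let the elements of $S$ agree at $v$ and $v'$.

\emph{Case 1: $v$ and $v'$ are not both in $\PP$.} Order the low pairs $(i,j)$ by
$j$ and then by $i$, and take the first for which $a_{i,j}$ is non-zero at $v$ or
at $v'$. By \eqref{eq-f}, the common value $\beta$ of $f_{i,j}$ at $v$ and $v'$ is
non-zero. By \eqref{eq-slice}, we can translate $v$ and $v'$ to points $u$ and $u'$
at which $s_{i,j}$ vanishes. Then, for all $r$ and $j'$,
\[\beta^ra_{r,j'}(u)=e_{i,j}^{r,j'}(v)=e_{i,j}^{r,j'}(v')=\beta^ra_{r,j'}(u').\]
Hence $u=u'$, and $v$ and $v'$ lie in the same orbit.

\emph{Case 2: $v,v'\in\PP$.} By \eqref{eq-P}, we have $c_j(v')=\sigma_jc_j(v)$ with
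$\sigma_j=\pm1$. Consider the indices $j$ with $c_j(v)\neq0$. If $m_j$ is even,
then $z_j$ shows that $\sigma_j=1$. If $m_j$ and $m_{j'}$ are both odd, then
$w_{j,j'}$ or $w_{j',j}$ shows that $\sigma_j=\sigma_{j'}$. So $v'$ has the same
middle moments as $v$ or as $v^*$. By Proposition~\ref{prop-curve}, all invariants
agree at $v$ and $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro}]
For $n=1$ the single coordinate will do, so let $n\geq2$ and take $S$ as in
Theorem~\ref{thm-main}. The degrees of $f_{i,j}$, $z_j$, $w_{j,j'}$ and
$e_{i,j}^{r,j'}$ are $2$, $3$, $4$ and $2r+1$. Since $r\le n-1$, and $w_{j,j'}$
occurs only when $n\ge6$, this gives (1). There are at most $n/2$ low pairs, and so
at most $n^2/2$ invariants $e_{i,j}^{r,j'}$. The other three families have at most
$2n+(n/3)^2$ members in total, which gives (2). Each element of $S$ involves only
the summands $j$ and $j'$, which gives (3).
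\end{proof}

\section{A note on the original separating set}\label{sec-original}

The set $T$ of \cite[Theorem 4]{DES} differs a little from $S$. We recall it,
marking its elements with a tilde. Put $x_{i,j}=a_{i,j}/i!$,
$\tilde f_{0,j}=x_{0,j}$, $\tilde s_{0,j}=x_{1,j}$ and, for $i\ge1$,
\[\tilde f_{i,j}=\frac12\sum_{q=0}^{2i}(-1)^qx_{q,j}x_{2i-q,j},\qquad
\tilde s_{i,j}=\sum_{q=0}^i(-1)^q\frac{2i+1-2q}{2}x_{q,j}x_{2i+1-q,j}.\]
Give $a_{i,j}$ the weight $n_j-2i$, and let $\Delta$ be the derivation with
$\Delta a_{i,j}=(n_j-i)a_{i+1,j}$. For invariants $g,g'$ of the same even weight
$N$, the $N$th semitransvectant is the classical invariant
\[[g,g']^N=N!\sum_{q=0}^N(-1)^q(\Delta^{N-q}g)(\Delta^qg').\]
The set $T$ consists of:
\begin{itemize}
\item $\tilde f_{i,j}$, for $0\le 2i\le n_j$;
\item $\tilde e_{i,j}^{r,j'}=\sum_{q=0}^r\frac{(-1)^q}{q!}x_{r-q,j'}\,
\tilde s_{i,j}^{\,q}\tilde f_{i,j}^{\,r-q}$, for $(i,j)$ low and
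$0\le r\le n_{j'}$, except when $(r,j')$ is a low pair preceding $(i,j)$;
\item $\tilde w_{j,j'}=[x_{0,j}^{N/n_j},x_{0,j'}^{N/n_{j'}}]^N$ with
$N=\lcm(n_j,n_{j'})$, for $j\ne j'$ and $n_j\equiv n_{j'}\equiv2\pmod4$;
\item $\tilde z_j=[x_{0,j},\tilde f_{n_j/4,j}]^{n_j}$, for $n_j\equiv0\pmod4$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 4]{DES}}]
The set $T$ is a separating set for $\kk[V]^\Ga$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm-main}. Expanding the definitions gives
\[f_{i,j}=\kappa\tilde f_{i,j},\qquad s_{i,j}=\kappa\tilde s_{i,j},\qquad
e_{i,j}^{r,j'}=r!\,\kappa^r\tilde e_{i,j}^{r,j'},\]
where $\kappa=2(2i)!$ for $i\ge1$ and $\kappa=\tilde f_{0,j}$ for $i=0$. In Case~1,
the omitted invariants $e_{i,j}^{r,j'}$ vanish at both $v$ and $v'$, since
$a_{0,j'},\dots,a_{r,j'}$ do. That case is therefore unchanged.

For Case~2, note that the curve \eqref{eq-curve} makes sense for every $v\in V$,
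and that
\[g(v^\eps)=\sum_q\frac{\eps^q}{q!}(\Delta^qg)(v)\qquad\text{for all }g\in\kk[V].\]
Indeed, both sides are algebra homomorphisms in $g$, and they agree on the
coordinates.

First take $g=x_{0,j}^{N/n_j}$ and $v\in\PP$. Then
$g(v^\eps)=\bigl(\binom{n_j}{m_j}c_j(v)\eps^{m_j}+\text{higher terms}\bigr)^{N/n_j}$.
So on $\PP$ we have $\Delta^qg=0$ for $q<N/2$, and
$\Delta^{N/2}g\doteq c_j^{N/n_j}$. Only the middle term of $\tilde w_{j,j'}$
survives, and $\tilde w_{j,j'}\doteq c_j^{N/n_j}c_{j'}^{N/n_{j'}}$ on $\PP$. Both
exponents are odd, so $\sigma_j=\sigma_{j'}$ as before.

Next let $n_j=2m>0$ with $m$ even, and take $g=f_{m/2,j}$. By \eqref{eq-curve},
$\lambda_j^\eps(\varphi)=\lambda_j\bigl((1+\eps t)^{2m}\varphi(t/(1+\eps t))\bigr)$,
and so
\[g(v^\eps)=\bigl\langle(t_1-t_2)^m(1+\eps t_1)^m(1+\eps t_2)^m\bigr\rangle_{j,j}(v).\]
As $\Delta^{2m-q}x_{0,j}=(2m)!\,a_{2m-q,j}/q!$, a non-zero multiple of $\tilde z_j$
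is obtained from this expression by replacing $\eps^q$ with $(-1)^qa_{2m-q,j}$.
This amounts to putting $\eps=-1/t_3$, multiplying by $t_3^{2m}$ and applying
$\lambda_j$ in $t_3$. The result is $z_j$, so $\tilde z_j\doteq z_j$. Finally, if
$n_j=0$, then $c_j=\tilde f_{0,j}$ itself lies in $T$. Case~2 now goes through as
before.
\end{proof}

\section{A note on the degree bound}\label{sec-degree}

The central moments have large degree because the linear polynomial
$f_{i,j}t-s_{i,j}$ costs two degrees in $v$ for each degree in $t$. A quadratic
polynomial in $t$ is available at the same cost.

\begin{proposition}
Let $d=\max_jn_j$. There is a separating set with properties (2) and (3) of
Theorem~\ref{thm-intro} whose elements have degree at most $\max(d+2,4)$. On the
other hand, for $d\ge1$, every separating set for $V_1\oplus V_d$ contains an
element of degree at least $d+1$.
\end{proposition}

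\begin{proof}
Fix a low pair $(i,j)$, and put $f=f_{i,j}$, $s=s_{i,j}$ and
$p=\langle t_1t_2(t_1-t_2)^{2i}\rangle_{j,j}$. By \eqref{eq-shift}, the polynomial
$Q_v(t)=f(v)t^2-2s(v)t+p(v)$ satisfies $Q_{\alpha\cdot v}(t+\alpha)=Q_v(t)$. Hence
\[\delta=s^2-fp,\qquad
\lambda_{j'}(Q_v^\rho)\quad(0\le2\rho\le n_{j'}),\qquad
\lambda_{j'}(Q_v^\rho Q_v')\quad(0\le 2\rho<n_{j'})\]
are invariants, where $Q_v'=dQ_v/dt$. Their degrees are $4$, $2\rho+1$ and
$2\rho+3$, all at most $\max(d+2,4)$. Use these $n+1$ invariants in place of the
$e_{i,j}^{r,j'}$. In Case~1 of the proof of Theorem~\ref{thm-main} we then have
$Q_u=\beta t^2-\delta(v)/\beta=Q_{u'}$. The polynomials $Q_u^\rho$ and
$Q_u^\rho Q_u'$ have degrees $0,1,2,\dots$, so the $j'$th components of $u$ and
$u'$ agree on a basis. Thus $u=u'$ again, and Case~2 is unaffected.

For the second claim, consider the two points of $V_1\oplus V_d$ with $a_{0,1}=1$,
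$a_{d,2}\in\{0,1\}$ and all other coordinates zero. They are separated by
$e_{0,1}^{d,2}$. Any invariant separating them contains a monomial
$a_{0,1}^\mu a_{d,2}^\nu$ with $\nu\ge1$, and this has weight $\mu-\nu d$. The
invariants are spanned by highest weight vectors for $SL_2$, which have
non-negative weight (see \cite[Section 6]{DufresneKraft}). So $\mu\ge d$, and the
degree is at least $d+1$.
\end{proof}

Since $d\le n-1$ in general and $\dim(V_1\oplus V_d)=d+3$, for $n\ge4$ the best
possible bound in Theorem~\ref{thm-intro}(1) lies between $n-2$ and $n+1$.

\end{document}
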